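\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1][Proof]{\par\smallskip\noindent\textit{#1:}\ }
\newcommand{\fin}{\hfill$\square$\par}

\title{Intertwining algebras of classical groups and triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heiermann has described, in terms of Langlands parameters, the intertwining
algebra attached to a Bernstein component of a symplectic or special orthogonal
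$p$-adic group. We give a short proof of this description, independent of the
earlier computations of the algebra. The geometric lemma supplies a basis that
is unitriangular with respect to the standard intertwining operators. Squaring
a basis element in rank one produces the Hecke generators, and a determinant
equal to $1$ shows that their products form a basis. Three points of the
original statement are corrected.

\smallskip\noindent
\textsc{R\'esum\'e.} Une base unitriangulaire issue du lemme g\'eom\'etrique
conduit \`a une preuve courte du th\'eor\`eme de Heiermann sur les alg\`ebres
d'entrelacement des groupes classiques $p$-adiques.
\end{abstract}

\maketitle

Throughout, $F$ is a non-archimedean local field of characteristic $0$, with
uniformizer $\varpi$ and with $q$ elements in its residue field. The group $G$
is the symplectic or special orthogonal group, split or not, of a
non-degenerate space $V$ over $F$, and $\widehat G$ is its dual group.

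Take a parabolic subgroup $P$ with Levi factor $M$, an irreducible cuspidal
representation $(\sigma,E)$ of $M$, and the set $\cO$ of classes of its
unramified twists. Write $M^1$ for the common kernel of the unramified
characters, $B=\CC[M/M^1]$ for the ring of regular functions on the torus they
form, and $b_m\in B$ for the image of $m\in M$. The group $M$ acts on
$E_B=E\otimes B$ through $\sigma(m)\otimes b_m$. By results of J.~Bernstein
\cite{BD,Ru}, the normalized induced representation $i_P^GE_B$ is a projective
generator of the component of $\cO$ in the category of smooth representations
of $G$.

V.~Heiermann \cite[5.2]{H2} gave a basis and relations for
$\End_G(i_P^GE_B)$ in terms of the Langlands parameter of $\sigma$. His proof
is a reduction to the article \cite{H1}, where the algebra of a direct summand
$\Pi$ of $i_P^GE_B$ is computed. There one locates the poles of the
intertwining operators, computes their residues, builds Hecke operators from
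them, and proves that the specializations of these at each unramified character
are linearly independent. This work has been extended to other groups in
\cite[\S10]{So} and \cite{HW}.

The aim of this note is to prove the theorem without any of these results. We
start from elements that are endomorphisms of $\Pi$ by construction: the
geometric lemma and projectivity give a basis of $\End_G(\Pi)$ which is
unitriangular with respect to the rational intertwining operators $I_w$
({\bf 3.1}). This one fact is used twice. In rank one the basis is
$\{1,I_s+f\}$, with $f$ a rational function, and the square of $I_s+f$ must be
a combination of the basis with regular coefficients. This determines the polar
part of $f$ up to signs, so no prior knowledge of poles or residues of $I_s$ is
needed ({\bf 3.2}). In general, the products of the resulting Hecke operators
are also unitriangular with respect to the $I_w$. The change of basis therefore
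has determinant $1$, and no specialization has to be examined ({\bf 4.2}).

Several ingredients are borrowed. Filtering an intertwining algebra by means of
the geometric lemma is an idea of Bernstein \cite{Ru}, and the behaviour of the
intertwining integrals on this filtration underlies the proof of their
rationality in \cite[IV.1]{W}. The summand $\Pi$ is that of \cite{Ro,H1}. The
shape of the Hecke operators comes from \cite{L,H1}; compare the description of
Hecke algebras by residues in \cite{GKV}. The final passage from $\Pi$ to
$i_P^GE_B$ is the argument of \cite[5.3--5.4]{H2} in matrix form.

The results we quote are listed in {\bf 1.4}, and the theorem is {\bf 5.2}. As
printed in the arXiv version of \cite{H2}, the statement is false at three
points: the action of the Weyl group on $B$, one braid relation in type $D$,
and the Weyl group of certain components of even orthogonal groups. We prove
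the corrected statement for all $G$ and $\sigma$. The remark after {\bf 5.2}
shows that each correction is necessary.

\bigskip
\no{1.} This section fixes the data and recalls the results taken from the
literature.

\no{1.1} Let $D$ be the set of pairs $p=(i,j)$ with $1\le i\le h$ and
$1\le j\le d_i$. The pairs with a given $i$ form the \emph{block} $i$. Write
\[
V=V_0\oplus\bigoplus_{p\in D}(V_p\oplus V_p^*),\qquad
M=\prod_{p\in D}\GL(V_p)\times H .
\]
Here $V_{i,j}=F^{k_i}$ is isotropic and dual to $V_{i,j}^*$, and $H$ is the
symplectic or special orthogonal group of $V_0$. A split $\SO(2)$ is counted as
a factor $\GL_1$, so that $H\subset M^1$. The group $P$ stabilizes the flag
obtained by adding up the $V_p$ in lexicographic order. We take
\[
\sigma=\rho_1^{\otimes d_1}\otimes\dots\otimes\rho_h^{\otimes d_h}\otimes\tau ,
\]
where each $\rho_i$ is unitary, is self-dual if one of its unramified twists
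is, and is not an unramified twist of $\rho_{i'}$ or $\rho_{i'}^\vee$ for
$i'\ne i$. This form is reached by twisting $\sigma$ and conjugating by an
isometry of $V$. The change of $P$ that this may entail is harmless, by
{\bf 4.1}.

Let $t_i$ be the number of unramified characters that fix $\rho_i$. For
$p=(i,j)$, let $y_p\in B$ be the image of
$\mathrm{diag}(\varpi,1,\dots,1)\in\GL(V_p)$, and put $x_p=y_p^{t_i}$. Then
$B=\CC[y_p^{\pm1}]$. We set $B_\psi=\CC[x_p^{\pm1}]$ and denote its field of
fractions by $K$. The group $\Stab(\cO)$ of unramified $\chi$ with
$\sigma\otimes\chi\simeq\sigma$ is given by the equations $x_p(\chi)=1$.

Let $(\psi,\epsilon)$ be the Langlands parameter of $\sigma$, and $\psi_H$ the
part of $\psi$ belonging to $\tau$. For an even orthogonal $H$, this means the
parameter of a constituent of the representation of $\mathrm O(V_0)$ induced
from $\tau$. Identify a self-dual cuspidal representation $\rho$ of $\GL_k(F)$
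with its parameter. Let $a_\rho$ be the largest $a$ such that the tensor product
of $\rho$ with the irreducible $a$-dimensional representation of
$\mathrm{SL}_2(\CC)$ occurs in $\psi_H$. If there is none, put $a_\rho=-1$ when
$\rho$ and $\widehat G$ are both orthogonal or both symplectic, and $a_\rho=0$
otherwise.

A self-dual $\rho_i$ has one other self-dual unramified twist $\rho_{i-}$,
located at $x_p=-1$. Put $a_i=a_{\rho_i}$ and $a_{i-}=a_{\rho_{i-}}$. Exchanging
the two if necessary, we assume $a_i\ge a_{i-}$.

Let $H^+$ be the stabilizer of the class of $\tau$ in the isometry group of
$V_0$. Call the block $i$ \emph{exceptional} if $G$ is orthogonal, $H^+=H$,
$\rho_i$ is self-dual and $k_i$ is odd. This can happen only if $\dim V$ is
even, since otherwise $-1\in H^+\setminus H$. The block $i$ is of type
\begin{itemize}
\item[(I)] if $\rho_i$ is not self-dual;
\item[(II)] if $\rho_i$ is self-dual, and $a_i=-1$ or the block is exceptional;
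\item[(III)] in the remaining case.
\end{itemize}

\no{1.2} Let $W_\psi$ be the stabilizer of $\cO$ in $N_G(M)/M$. An element of
$N_G(M)$ permutes the spaces $V_p,V_p^*$, so $W_\psi$ is a group of signed
permutations of $D$. To describe it, let $n_p$ be the isometry that exchanges
the standard basis of $V_p$ with its dual basis, with a sign in the symplectic
case, and fixes the other summands. It acts on $\GL(V_p)$ by
$g\mapsto{}^tg^{-1}$, which takes $\rho_i$ to $\rho_i^\vee$ \cite{GK}. In the
orthogonal case $\det n_p=(-1)^{k_i}$.

Let $\Omega$ be the finite group of isometries generated by the permutations of
the $V_p\oplus V_p^*$ within each block, by the $n_p$ for $p$ in a block of
type (II) or (III), and, if $H^+\ne H$, by one reflection of $V_0$. It fixes the
class of $\sigma$, and our assumptions on the $\rho_i$ give
$W_\psi=(\Omega\cap G)/(\Omega\cap M)$. So $W_\psi$ consists of the signed
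permutations that preserve each block, change no sign in blocks of type (I), and
change an even total number of signs in the exceptional blocks. It acts on
$B_\psi$ by permuting and inverting the $x_p$.

\no{1.3} Let $e_p$ be the character by which the split centre of $M$ acts on
$V_p$. Each reduced root $\alpha$ of this torus in $G$ is of the form
$\pm e_p\pm e_{p'}$, or is a positive multiple of $\pm e_p$, in which case we
just write $\pm e_p$. Accordingly, put $X_\alpha=x_p^{\pm1}x_{p'}^{\pm1}$ or
$X_\alpha=x_p^{\pm1}$. Let $s_\alpha$ be the reflection in $\alpha$, and let
$M_\alpha\supset M$ be the Levi subgroup in which the reduced roots are
$\pm\alpha$. The only element $\ne1$ of $W_\psi$ that can be represented in
$M_\alpha$ is $s_\alpha$, and it is so if it lies in $W_\psi$.

Let $\cP(M)$ be the set of parabolic subgroups with Levi factor $M$. For
$Q\in\cP(M)$, let $U_Q$ be the unipotent radical and $\Phi(Q)$ the set of
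reduced roots in it.

Define a root system $\Phi_\psi$ as follows, with $p\ne p'$ running over the
block $i$. This block contributes the roots $e_p-e_{p'}$ in type (I), the roots
$\pm e_p\pm e_{p'}$ in type (II), and the roots $\pm e_p\pm e_{p'}$, $\pm e_p$
in type (III). These are systems $A_{d_i-1}$, $D_{d_i}$ and $B_{d_i}$. The
simple roots determined by $P$ are $\alpha_{i,j}=e_{i,j}-e_{i,j+1}$ for
$j<d_i$, together with
\[
\alpha_{i,d_i}=e_{i,d_i-1}+e_{i,d_i}\quad\text{(type (II), $d_i\ge2$)},\qquad
\alpha_{i,d_i}=e_{i,d_i}\quad\text{(type (III))}.
\]
Write $s_{i,j}$ and $X_{i,j}$ for the corresponding $s_\alpha$ and $X_\alpha$,
and $W_\psi^\circ$ for the Weyl group of $\Phi_\psi$. For $i$ of type (II), let
$r_i$ be the sign change at $(i,d_i)$. By {\bf 1.2},
$W_\psi=W_\psi^\circ\rtimes R_\psi$, where $R_\psi$ consists of the products of
distinct $r_i$ with an even number of exceptional factors. The group $R_\psi$
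preserves the set of simple roots.

For $\alpha\in\Phi_\psi$ in the block $i$, put
\[
(q_\alpha,q_\alpha^*)=
\begin{cases}
(q^{t_i},\,1)&\text{if }\alpha=\pm e_p\pm e_{p'},\\
(q^{t_i(a_i+1)/2},\,q^{t_i(a_{i-}+1)/2})&\text{if }\alpha=\pm e_p .
\end{cases}
\]
For every other reduced root put $q_\alpha=q_\alpha^*=1$. Define
\begin{equation}\label{c}
c_\alpha=\frac{(q_\alpha X_\alpha-1)(q_\alpha^*X_\alpha+1)}{X_\alpha^2-1}
=1+\frac{q_\alpha q_\alpha^*-1+(q_\alpha-q_\alpha^*)X_\alpha^{-1}}
{1-X_\alpha^{-2}} .
\end{equation}
Then $c_\alpha=1$ for $\alpha\notin\Phi_\psi$, the family $(c_\alpha)$ is
$\Omega$-equivariant, and
\begin{equation}\label{sum}
c_\alpha+c_{-\alpha}=1+q_\alpha q_\alpha^* .
\end{equation}

\no{1.4} We use the following five results. The first three also hold with
$M_\alpha$ in place of $G$.

\smallskip
(A) \emph{Projectivity} \cite{BD,Ru}. An irreducible constituent of
$\sigma|_{M^1}$ is projective as a smooth representation of $M^1$.

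\smallskip
(B) \emph{The geometric lemma} \cite[5.2]{BZ}. Let $\pi$ be a smooth
representation of $M$ whose proper Jacquet modules vanish, and let
$Q,Q'\in\cP(M)$. Number the double cosets $C_1,C_2,\dots$ of $Q\backslash G/Q'$
so that each union $C_1\cup\dots\cup C_l$ is closed. Let
$\mathcal F_l\subset i_Q^G\pi$ consist of the functions vanishing on this union.
The normalized Jacquet module $r_{Q'}(\mathcal F_{l-1}/\mathcal F_l)$ is zero
unless $C_l=Qn^{-1}Q'$ with $n\in N_G(M)$, unique modulo $M$. In that case it is
identified with the conjugate $n\pi$ by the compactly supported integral
\begin{equation}\label{int}
f\longmapsto\int_{(nU_Qn^{-1}\cap U_{Q'})\backslash U_{Q'}}f(n^{-1}u)\,du
\qquad(f\in\mathcal F_{l-1}).
\end{equation}

(C) \emph{Intertwining operators} \cite[IV.1, IV.3]{W}. Fix Haar measures on
the unipotent radicals in the $M_\alpha$, compatibly with the action of the
finite group $\Omega$, and use their products. The integral
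$f\mapsto\int_{(U_Q\cap U_{Q'})\backslash U_{Q'}}f(u\,\cdot)\,du$ converges on
$i_Q^G(\sigma\otimes\chi)$ for $\chi$ in a non-empty open cone. It is the
specialization there of a rational operator $J_{Q'|Q}$; this means that
$bJ_{Q'|Q}$ is a $B$-linear $G$-map $i_Q^GE_B\to i_{Q'}^GE_B$ for some $b\ne0$
in $B$. If no root separates both $Q$ from $Q'$ and $Q'$ from $Q''$, then
$J_{Q''|Q'}J_{Q'|Q}=J_{Q''|Q}$. If $Q$ and $Q'$ are adjacent across $\alpha$,
then $J_{Q'|Q}$ is induced from the corresponding operator for $M_\alpha$, and
$J_{Q|Q'}J_{Q'|Q}$ is a rational function $j_\alpha=j_{-\alpha}$ that depends
only on $\alpha$.

\smallskip
(D) \emph{The function $j_\alpha$.} By Silberger (\cite[5.4.2]{S1} and
\cite[\S1, Theorem 1.6]{S2}), $j_\alpha$ is a positive constant if
$s_\alpha\notin W_\psi$. If $s_\alpha\in W_\psi$, it is a positive multiple of
$c(X_\alpha)c(X_\alpha^{-1})$, where $c$ has the form \eqref{c} for some real
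$q_\alpha,q_\alpha^*\ge1$. Moreover, when $|X_\alpha(\chi)|\ne1$, the
representation of $M_\alpha$ induced from $\sigma\otimes\chi$ is reducible if
and only if $j_\alpha(\chi)=0$.

The two constants can thus be read off from the reducibility points, which are
known. The representation of $\GL_{2k_i}(F)$ induced from
$\rho_i\chi\otimes\rho_i$ is reducible exactly when
$\rho_i\chi\simeq\rho_i|\det|^{\pm1}$ \cite[1.11]{Z}. For $\rho=\rho_i$ or
$\rho_{i-}$ self-dual in a non-exceptional block, and $z\ge0$, the
representation induced from $\rho|\det|^z\otimes\tau$ is reducible exactly when
$z=(a_\rho+1)/2$. This is M\oe glin's theorem \cite{M}, which rests on Arthur's
work and passes from $\mathrm O(2n)$ to $\SO(2n)$ by \cite[4.3]{BJ} and
\cite{J}. It is also the input of \cite{H2} on Langlands parameters.

The constants are therefore those of {\bf 1.3}, and
$j_\alpha=\gamma_\alpha c_\alpha c_{-\alpha}$ for every reduced root. The numbers
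$\gamma_\alpha=\gamma_{-\alpha}>0$ are $\Omega$-invariant. We multiply the
measure attached to $\alpha$ by $\gamma_\alpha^{-1/2}$, so that from now on
\begin{equation}\label{j}
j_\alpha=c_\alpha c_{-\alpha}.
\end{equation}

(E) \emph{An identity of rational functions} \cite[Proposition 5.2]{L}. In the
crossed product $K\rtimes W_\psi^\circ$, the elements $(s_\alpha+1)c_\alpha-1$,
for $\alpha$ simple, satisfy the braid relations of $W_\psi^\circ$.

\bigskip
\no{2.} We now cut out the summand $\Pi$ and make $W_\psi$ act on
$K\otimes\Pi$. Unmarked tensor products with $K$ are over $B_\psi$.

\no{2.1} Write $\GL$ for $\GL_{k_i}(F)$. The restriction of
$(\rho_i,E_{\rho_i})$ to $\GL^1$ is semisimple of finite length. The group $\GL$
acts by conjugation on its commutant, through a finite cyclic quotient, and the
eigenspaces are the spaces $\Hom_{\GL}(\rho_i,\rho_i\otimes\chi)$. So the
commutant has as a basis the powers of a single operator of order $t_i$. The
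eigenspaces $E_i^\nu$ ($\nu\in\ZZ/t_i\ZZ$) of this operator are therefore
irreducible and pairwise inequivalent under $\GL^1$. They can be numbered so
that $\mathrm{diag}(\varpi,1,\dots,1)$ maps $E_i^\nu$ onto $E_i^{\nu+1}$. Put
\[
\Sigma_i=\bigoplus_{\nu\in\ZZ}E_i^\nu\otimes y^\nu\subset E_{\rho_i}[y^{\pm1}],
\qquad
\Sigma=\Sigma_1^{\otimes d_1}\otimes\dots\otimes\Sigma_h^{\otimes d_h}
\otimes\tau\subset E_B .
\]
The representation $\Sigma$ is compactly induced from the constituent
$\bigotimes_i(E_i^0)^{\otimes d_i}\otimes\tau$ of $\sigma|_{M^1}$. It is
projective by (A), and it is free over $B_\psi$. Frobenius reciprocity and the
inequivalence of the $E_i^\nu$ give
\begin{equation}\label{endS}
\End_M(\Sigma)=B_\psi .
\end{equation}
If $n\in N_G(M)$ and $\Hom_M(n\Sigma,\Sigma)\ne0$, then $n\sigma$ and $\sigma$
have a common constituent on $M^1$. They then differ by an unramified character,
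so $n$ represents an element of $W_\psi$.

Let $\cJ=\{\nu\in\ZZ^D:0\le\nu_{i,j}<t_i\}$. Then
\begin{equation}\label{dec}
E_B=B\otimes_{B_\psi}\Sigma=\bigoplus_{\nu\in\cJ}y^\nu\Sigma .
\end{equation}
For $\chi\in\Stab(\cO)$, let $\phi_\chi$ act on $y^\nu\Sigma$ by the scalar
$y^\nu(\chi)$. This is an $M$-automorphism of $E_B$ with
$\phi_\chi b_m=\chi(m)b_m\phi_\chi$, and $\Sigma$ is the common fixed space of
the $\phi_\chi$.

Put $\Pi_Q=i_Q^G\Sigma$ and $\Pi=\Pi_P$. These are torsion-free over $B_\psi$.
In (C) we may take $b\in B_\psi$, by replacing $b$ with the product of its
translates under $\Stab(\cO)$. Each $\phi_\chi$ induces isomorphisms between
specializations of $E_B$, and the integral in (C) is functorial, so $J_{Q'|Q}$
commutes with the $\phi_\chi$. It thus restricts to a $K$-linear map
$K\otimes\Pi_Q\to K\otimes\Pi_{Q'}$. We call an operator between such spaces
\emph{regular} if it maps $\Pi_Q$ into $\Pi_{Q'}$.

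\no{2.2 Lemma:} \emph{The representation $\Sigma$ extends to $M\Omega$ in such a
way that $\Sigma(n)\,b\,\Sigma(n)^{-1}={}^nb$ for $n\in\Omega$ and $b\in B_\psi$.
In each block, one may twist the extension by the sign character of the
permutations. Independently, one may replace the $\Sigma(n_p)$ of the block by
$\eta(x_p)\Sigma(n_p)$, where $\eta(x)$ is one of $\pm1,\pm x$.}

\pf Let $\rho_i$ be self-dual. Choose $\theta_0$ with
$\theta_0\rho_i(g)\theta_0^{-1}=\rho_i({}^tg^{-1})$, and scale it so that
$\theta_0^2$ is the scalar $\rho_i(n_p^2)$. We have $\theta_0E_i^0=E_i^\nu$ for
some $\nu\in\ZZ$. The operator
\[
\theta(e\otimes y^\mu)=\theta_0e\otimes y^{\nu-\mu}
\]
implements $g\mapsto{}^tg^{-1}$ on $E_{\rho_i}[y^{\pm1}]$ and inverts $y$. It
preserves $\Sigma_i$, which is generated by $E_i^0\otimes1$, and
$\theta^2=\rho_i(n_p^2)$. The operator $\eta(y^{t_i})\theta$ has the same
properties.

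Let $n_p$ act by this operator on the factor $p$ of $\Sigma$, and let the
permutations act by permuting the factors, with or without the sign character.
Finally, extend $\tau$ to $H^+$, which is possible because $H^+/H$ is
cyclic.\fin

\no{2.3} For $w\in W_\psi$, represented by $n\in\Omega\cap G$, define
\[
L_w:\Pi_Q\to\Pi_{wQ},\qquad (L_wf)(g)=\Sigma(n)f(n^{-1}g).
\]
This is independent of $n$, since modulus characters are trivial on the finite
group $\Omega\cap M$. We have $L_wL_{w'}=L_{ww'}$ and $L_wb={}^wb\,L_w$. A
change of variables gives $L_wJ_{Q'|Q}=J_{wQ'|wQ}L_w$. Put
\[
N_{Q'|Q}=J_{Q'|Q}\prod_{\alpha\in\Phi(Q)\setminus\Phi(Q')}c_\alpha^{-1},
\qquad N_w=L_wN_{w^{-1}P|P},\qquad I_w=L_wJ_{w^{-1}P|P}.
\]

\smallskip\noindent\textbf{Proposition:} \emph{We have
$N_{Q''|Q'}N_{Q'|Q}=N_{Q''|Q}$ for all $Q,Q',Q''$. For $w,w'\in W_\psi$ and
$b\in K$,}
\[
N_wN_{w'}=N_{ww'},\qquad N_wb={}^wb\,N_w,\qquad
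I_w=N_w\prod_{\alpha\in\Phi_\psi,\ \alpha>0,\ w\alpha<0}c_\alpha .
\]

\pf For the first formula we may assume, by induction, that $Q'$ and $Q''$ are
adjacent. If the wall between them does not separate $Q$ from $Q'$, apply (C).
If it does, then $N_{Q'|Q}=N_{Q'|Q''}N_{Q''|Q}$ by (C), and
$N_{Q''|Q'}N_{Q'|Q''}=1$ by \eqref{j}. The other formulas follow from the
definitions and from $L_wN_{Q'|Q}=N_{wQ'|wQ}L_w$.\fin

\bigskip
\no{3.} This section contains the two main steps.

\no{3.1 Proposition:} \emph{Let $Q,Q'\in\cP(M)$, and put
$I_w=L_wJ_{w^{-1}Q'|Q}$ for $w\in W_\psi$. The maps
$I_w:\Pi_Q\to K\otimes\Pi_{Q'}$ are linearly independent over $K$. For a
suitable total order on $W_\psi$, the left $B_\psi$-module
$\Hom_G(\Pi_Q,\Pi_{Q'})$ has a basis $(S_w)_{w\in W_\psi}$ with}
\[
S_w\in I_w+\sum_{w'<w}KI_{w'} .
\]
\emph{If $Q=Q'$, the least element is $1$. The same holds for $M_\alpha$ in
place of $G$, with $W_\psi$ replaced by $W_\psi\cap\{1,s_\alpha\}$.}

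\pf Evaluation at $1$ identifies $\cH=\Hom_G(\Pi_Q,\Pi_{Q'})$ with
$\Hom_M(r_{Q'}\Pi_Q,\Sigma)$. Apply (B) to $\pi=\Sigma$, taking $C_1=Q$ if
$Q=Q'$. Let $\cH_l$ consist of the $S\in\cH$ such that $(Sf)(1)=0$ for all
$f\in\mathcal F_l$. These submodules increase from $0$ to $\cH$.

The filtration $(r_{Q'}\mathcal F_l)$ splits, because its non-zero quotients
$n\Sigma$ are projective. Hence
\[
\cH_l/\cH_{l-1}=\Hom_M\bigl(r_{Q'}(\mathcal F_{l-1}/\mathcal F_l),\Sigma\bigr).
\]
By {\bf 2.1}, this is zero unless $C_l=Qn^{-1}Q'$, where $n\in\Omega\cap G$
represents some $w\in W_\psi$. In that case, by \eqref{endS}, it is free of rank
one, generated by the composite of \eqref{int} with $\Sigma(n)$. Lift this
generator to $S_w\in\cH_l$, and order $W_\psi$ by the index $l$. The $S_w$ form
a basis of $\cH$. They are independent over $K$, since $\Pi_{Q'}$ is
torsion-free.

Let $f\in\mathcal F_{l-1}$. The integral that defines
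$(J_{w^{-1}Q'|Q}f)(n^{-1})$ in the cone of convergence is \eqref{int}, which is
a finite sum. By rationality, $(I_wf)(1)=(S_wf)(1)$. So if $b\ne0$ in $B_\psi$
is such that $bI_w$ is regular, then $bI_w-bS_w\in\cH_{l-1}$. Thus
$I_w\in S_w+\sum_{w'<w}KS_{w'}$, and it remains to invert this unitriangular
system.\fin

\no{3.2} For a reduced root $\alpha$, we work in $M_\alpha$. Let $Q$ be its
parabolic subgroup with $\Phi(Q)=\{\alpha\}$, and $\bar Q$ the opposite one. If
$s=s_\alpha$ lies in $W_\psi$, write $I=L_sJ_{\bar Q|Q}$.

\smallskip\noindent\textbf{Proposition:} \emph{The extension in {\bf 2.2} can be
chosen so that, for all $\alpha$, the following hold.}

(a) \emph{If $\alpha\notin\Phi_\psi$, then $J_{\bar Q|Q}$ is regular.}

(b) \emph{If $\alpha\in\Phi_\psi$, then $I+c_\alpha$ is regular.}

\pf If $s\notin W_\psi$, then {\bf 3.1} for the pair $(Q,\bar Q)$ says that
$S_1=J_{\bar Q|Q}$, which is therefore regular.

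Suppose $s\in W_\psi$, and write $c=c_\alpha$. By {\bf 3.1} for the pair
$(Q,Q)$, the endomorphism algebra has a basis $\{1,S\}$ with $S=I+f$. The
function $f\in K$ is determined modulo $B_\psi$. Since $Ib={}^sb\,I$, and
$I^2=c\,{}^sc$ by \eqref{j}, we have
\[
S^2=(f+{}^sf)\,S+(c\,{}^sc-f\,{}^sf).
\]
As $S^2$ is an endomorphism, both coefficients $b_1=f+{}^sf$ and
$b_0=c\,{}^sc-f\,{}^sf$ lie in $B_\psi$. Together with \eqref{sum}, this gives
\begin{equation}\label{key}
(f-c)(f+c)=b_1f-(1+q_\alpha q_\alpha^*)\,c+b_0 .
\end{equation}

Consider a prime divisor of $\operatorname{Spec}B_\psi$. Along it $c$ has at
most a simple pole. If $f$ had a pole of higher order than $c$, the left side of
\eqref{key} would have a pole of twice that order, which the right side does
not allow. So $f$ has no pole where $c$ has none. Where $c$ has a pole, the two
factors on the left and their product all have at most simple poles. One of the
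factors then has no pole, and only one, since their difference is $2c$.

If $\alpha\notin\Phi_\psi$, then $c=1$. Hence $f\in B_\psi$ and $I=S-f$ is
regular, which proves (a).

Let $\alpha\in\Phi_\psi$. The poles of $c$ are the divisor $X_\alpha=1$ and, if
$q_\alpha^*>1$, the divisor $X_\alpha=-1$. Both are irreducible. For each pole
$X_\alpha=z$ we have found a unique sign $\varepsilon(\alpha,z)$ such that
$f-\varepsilon(\alpha,z)c$ has no pole along it. It remains to make all these
signs equal to $1$, for then $f-c\in B_\psi$ and $I+c=S-(f-c)$ is regular.

For $n\in\Omega$, the map $\varphi\mapsto\Sigma(n)\varphi(n^{-1}\cdot n)$ on
induced spaces carries the whole situation for $\alpha$ to that for $n\alpha$.
Thus $\varepsilon(n\alpha,z)=\varepsilon(\alpha,z)$, whichever extension has
been chosen. So it suffices to treat, in each block, one root $e_p-e_{p'}$ and,
in type (III), one root $e_p$. Multiplying $L_s$ by a unit of $B_\psi$
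multiplies $f$ by that unit. Twisting by the sign character therefore changes
$\varepsilon(e_p-e_{p'},1)$ and leaves the signs of $e_p$ alone. The factor
$\eta$ of {\bf 2.2} multiplies $\varepsilon(e_p,z)$ by $\eta(z)$ and leaves the
sign of $e_p-e_{p'}$ alone. Since $(\eta(1),\eta(-1))$ can be any pair of signs,
this proves (b).\fin

\smallskip
We fix such an extension from now on.

\bigskip
\no{4.} We can now describe $\End_G(\Pi)$. By {\bf 2.3} and {\bf 3.1}, the
algebra $\bigoplus_wKN_w$ is the crossed product $K\rtimes W_\psi$, and
$\End_G(\Pi)$ is the subalgebra of its regular elements. For $r\in R_\psi$ and a
simple reflection $s=s_\alpha$ of $W_\psi^\circ$, put
\[
J_r=N_r,\qquad T_s=(N_s+1)c_\alpha-1=I_s+c_\alpha-1 .
\]
By (E), the product $T_w=T_{s_1}\cdots T_{s_l}$ is the same for all reduced
expressions $s_1\cdots s_l$ of $w\in W_\psi^\circ$.

\no{4.1 Proposition:} \emph{The operators $J_r$ and $T_w$ are regular.}

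\pf Suppose that $Q$ and $Q'$ contain the same roots of $\Phi_\psi$. A minimal
gallery between them crosses only walls of roots outside $\Phi_\psi$. By (C) and
{\bf 3.2}(a), $N_{Q'|Q}$ is regular, and so is its inverse $N_{Q|Q'}$. Applied
to $P$ and $r^{-1}P$, this shows that $J_r$ is regular. It also shows that
$\Pi_Q\simeq\Pi$ for every $Q$: first use some $L_w$, $w\in W_\psi^\circ$, to
match the roots of $\Phi_\psi$.

Let $\alpha$ be simple in $\Phi_\psi$, and $s=s_\alpha$. Its hyperplane is a wall
of the positive chamber of $\Phi_\psi$. Pick a point in the interior of this wall
that lies on no other root hyperplane of $G$. Let $Q\in\cP(M)$ correspond to the
chamber next to this point on the side $\alpha>0$. Then $Q$ and $P$ contain the
same roots of $\Phi_\psi$, and $sQ$ is adjacent to $Q$ across $\alpha$. By
{\bf 2.3}, the isomorphism $N_{Q|P}:\Pi\to\Pi_Q$ carries $T_s$ to
$L_sJ_{sQ|Q}+c_\alpha-1$. This operator is induced from $M_\alpha$, and so is
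regular by {\bf 3.2}(b).\fin

\no{4.2 Theorem:} \emph{The elements $J_rT_w$, with $r\in R_\psi$ and
$w\in W_\psi^\circ$, form a basis of the left $B_\psi$-module $\End_G(\Pi)$. For
$s=s_\alpha$ simple, $r,r'\in R_\psi$ and $b\in B_\psi$, we have}
\begin{gather}
(T_s+1)(T_s-q_\alpha q_\alpha^*)=0,\qquad
bT_s-T_s\,{}^sb=(c_\alpha-1)(b-{}^sb),\label{rel1}\\
J_rJ_{r'}=J_{rr'},\qquad T_wJ_r=J_rT_{r^{-1}wr},\qquad J_rb={}^rb\,J_r .
\label{rel2}
\end{gather}

\pf We compute in $K\rtimes W_\psi$. By \eqref{sum},
\[
(T_s+1)^2=(N_s+1)(c_\alpha+c_{-\alpha})c_\alpha=(1+q_\alpha q_\alpha^*)(T_s+1),
\]
which is the first relation. The second follows from $bI_s=I_s\,{}^sb$. The
relations \eqref{rel2} follow from {\bf 2.3}, since $R_\psi$ permutes the simple
roots and the $c_\alpha$ compatibly.

Let $w=s_1\cdots s_l$ be reduced. By the last formula of {\bf 2.3},
$I_{s_1}\cdots I_{s_l}=I_w$ and $N_rI_w=I_{rw}$. Expanding the product that
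defines $T_w$ therefore gives
\[
J_rT_w\in I_{rw}+\sum_{w'\in W_\psi^\circ,\ \ell(w')<\ell(w)}KI_{rw'} .
\]
So the family $(J_rT_w)$ has determinant $1$ with respect to the $K$-basis
$(I_w)_{w\in W_\psi}$. By {\bf 3.1}, so does the $B_\psi$-basis $(S_w)$ of
$\End_G(\Pi)$. The two orderings need not agree, as only the determinants
matter. The matrix expressing the $J_rT_w$ in terms of the $S_w$ thus has
determinant $1$, and its entries lie in $B_\psi$ by {\bf 4.1}. It is therefore
invertible over $B_\psi$.\fin

\bigskip
\no{5.} We return to $i_P^GE_B$. Recall that $t_i$, $a_i$, $a_{i-}$ and the
types (I)--(III) were defined in {\bf 1.1}, the objects $s_{i,j}$, $X_{i,j}$,
$W_\psi^\circ$, $R_\psi$ in {\bf 1.3}, and the $\phi_\chi$ in {\bf 2.1}.

\no{5.1} By \eqref{dec}, $i_P^GE_B=\bigoplus_{\nu\in\cJ}y^\nu\Pi$, whence
\begin{equation}\label{mat}
\End_G(i_P^GE_B)=\Mat_\cJ\bigl(\End_G(\Pi)\bigr).
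\end{equation}
We regard $T_w$ and $J_r$ as scalar matrices, so that
$T_w(y^\nu f)=y^\nu T_wf$ for $\nu\in\cJ$ and $f\in\Pi$, and likewise for $J_r$.
The ring $B$ becomes a subring of $\Mat_\cJ(B_\psi)$. For $b\in B$ and
$w\in W_\psi$, let ${}^wb$ be the matrix obtained by applying $w$ to the entries
of $b$. For $b\in B_\psi$ this is the usual action.

\no{5.2 Theorem:} \emph{The left $B$-module $\End_G(i_P^GE_B)$ is free on the
elements}
\[
\phi_\chi J_rT_w\qquad(\chi\in\Stab(\cO),\ r\in R_\psi,\ w\in W_\psi^\circ).
\]
\emph{The subalgebra generated by $B_\psi$ and the $T_w$ is an affine Hecke
algebra with parameters. The following relations hold.}

\smallskip
(i) \emph{For $s=s_{i,j}$ we have $(T_s+1)(T_s-q^{t_i})=0$, unless $i$ is of
type {\rm(III)} and $j=d_i$. In that case}
\[
(T_s+1)\bigl(T_s-q^{t_i\frac{a_i+a_{i-}}2+t_i}\bigr)=0 .
\]

(ii) \emph{For distinct simple reflections $s,s'$, we have
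$T_sT_{s'}T_s\cdots=T_{s'}T_sT_{s'}\cdots$, with $m$ factors on each side. Here
$m=3$ for the pairs $(s_{i,j},s_{i,j+1})$ with $j\le d_i-2$, and for
$(s_{i,d_i-2},s_{i,d_i})$ in type {\rm(II)}; $m=4$ for
$(s_{i,d_i-1},s_{i,d_i})$ in type {\rm(III)}; and $m=2$ otherwise. In particular,
$T_w=T_{s_1}\cdots T_{s_l}$ for every reduced expression $w=s_1\cdots s_l$.}

\smallskip
(iii) \emph{Let $b\in B$, $s=s_{i,j}$ and $X=X_{i,j}$. Then}
\[
bT_s-T_s\,{}^sb=(q^{t_i}-1)\frac{b-{}^sb}{1-X^{-1}},
\]
\emph{unless $i$ is of type {\rm(III)} and $j=d_i$. In that case}
\[
bT_s-T_s\,{}^sb=\Bigl(q^{t_i\frac{a_i+a_{i-}}2+t_i}-1
+X^{-1}\bigl(q^{t_i\frac{a_i+1}2}-q^{t_i\frac{a_{i-}+1}2}\bigr)\Bigr)
\frac{b-{}^sb}{1-X^{-2}} .
\]

(iv) \emph{For $r,r'\in R_\psi$, $w\in W_\psi^\circ$ and $b\in B$, we have
$T_wJ_r=J_rT_{r^{-1}wr}$, $J_rb={}^rb\,J_r$ and $J_rJ_{r'}=J_{rr'}$. In
particular $J_r^2=1$.}

\smallskip
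(v) \emph{The $\phi_\chi$ commute with $B_\psi$, the $T_w$ and the $J_r$, and
$\phi_\chi b_m=\chi(m)b_m\phi_\chi$ for $m\in M$.}

\medskip\noindent\textit{Remark:} The root datum of the Hecke algebra consists
of the lattice $\ZZ^D$ of monomials in the $x_p$, the roots $X_\alpha$ for
$\alpha\in\Phi_\psi$, and the usual coroots. In the notation of \cite{L}, with
$v=q^{1/2}$, the roots $\pm e_p\pm e_{p'}$ have $\lambda=t_i$. The roots
$\pm e_p$ have $\lambda=t_i(a_i+a_{i-}+2)/2$ and $\lambda^*=t_i(a_i-a_{i-})/2$.
These are integers, as observed in \cite[1.3]{H2}: if $t_i$ is odd, then
$\rho_{i-}$ is a quadratic twist of $\rho_i$, so both are orthogonal or both are
symplectic, and $a_i\equiv a_{i-}\pmod2$.

The statement departs from \cite[5.2]{H2} at the following three points.

(1) In (iii) and (iv), the symbol ${}^wb$ cannot mean the natural action on the
$y_p$ when $b\notin B_\psi$. Take $t_i>1$, $d_i>1$, $s=s_{i,1}$ and $b=y_{i,1}$.
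With the natural action, the right side of (iii) would be a rational function
that is not in $B$, hence not an endomorphism. Similarly, a relation
$J_ry_p=y_p^{-1}J_r$ contradicts (v) when $t_i>2$. The definition in {\bf 5.1}
keeps both formulas valid for all $b\in B$.

(2) In type (II), \cite{H2} states the relation with $m=3$ for
$(s_{i,d_i-1},s_{i,d_i})$. These reflections commute, so the two operators
commute as well. Being invertible, they would then be equal, contrary to the
basis statement.

(3) If no block is exceptional, in particular if $G$ is symplectic or odd
orthogonal, then $W_\psi^\circ$ and $R_\psi$ are the groups of \cite{H2}. An
exceptional block, however, always carries the roots $\pm(e_p+e_{p'})$, and two
exceptional blocks contribute the element $r_ir_{i'}$. For example, let $G$ be
the split $\SO(4)$, $M$ the diagonal torus and $\sigma=1\otimes\omega$, with
$\omega$ a ramified quadratic character. The basis of \cite{H2} has one element,
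whereas $W_\psi=\{\pm1\}$, so that the rank is $2$ by {\bf 3.1}. Such products
$r_ir_{i'}$ are familiar from the $R$-groups of \cite{Go}, and they appear on the
Galois side in \cite[\S5.3]{AMS}.

\no{5.3 Lemma:} \emph{We have
$\Mat_\cJ(B_\psi)=\bigoplus_{\chi\in\Stab(\cO)}B\phi_\chi$.}

\pf Let $\mathrm{pr}_\nu$ be the projection of
$B=\bigoplus_{\nu\in\cJ}y^\nu B_\psi$ onto the summand $y^\nu B_\psi$. Then
\[
\Mat_\cJ(B_\psi)=\End_{B_\psi}(B)=\bigoplus_{\nu\in\cJ}B\,\mathrm{pr}_\nu .
\]
We have $\phi_\chi=\sum_\nu y^\nu(\chi)\,\mathrm{pr}_\nu$. The matrix
$(y^\nu(\chi))$ is the character table of $\Stab(\cO)$, so it is
invertible.\fin

\pf[{\bf 5.4} Proof of Theorem {\bf 5.2}] By \eqref{mat} and {\bf 4.2},
\[
\End_G(i_P^GE_B)=\bigoplus_{r,w}\Mat_\cJ(B_\psi)\,J_rT_w ,
\]
and {\bf 5.3} turns this into the stated basis. Relation (ii) is (E). Relations
(i), (iii) and (iv) are \eqref{rel1} and \eqref{rel2}, applied entry by entry,
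with the values of $q_\alpha$, $q_\alpha^*$ and $c_\alpha-1$ given in {\bf 1.3}.
The $\phi_\chi$ are matrices with complex entries, so they commute with scalar
matrices; with {\bf 2.1}, this gives (v). Finally, the algebra generated by
$B_\psi$ and the $T_w$ is free over $B_\psi$ on the $T_w$ and satisfies
(i)--(iii) for $b\in B_\psi$. This is the Bernstein presentation of the affine
Hecke algebra \cite[\S3]{L}.\fin

\end{document}
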